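\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Local spherical means]{Local spherical means on Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\keywords{Spherical mean, distance function, Sobolev space, fractional Sobolev space, Dirichlet energy}
\subjclass[2020]{42B25, 46E35, 35Q05}

\begin{abstract}
Let $A_Gf(x)$ be the mean value of $f$ over the sphere with center $x$ and radius
$\dist(x,\partial G)$, where $G$ is an open set in $\R^n$, $n\ge2$. We prove that $A_G$ is bounded on
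$W^{1,p}(G)$ for every bounded open set $G$ and every $1<p<\infty$, as conjectured by Haj{\l}asz and Liu.
More generally, for $0<s\le 1$ it is bounded on $W^{s,p}(G)$ for all such $G$ if and only if $p>n/(n-1+s)$.
For general $1$-Lipschitz radii the critical exponent is $n/(n-1+s/2)$.
We also show that these operators never increase the Dirichlet energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$, let $\emptyset\neq G\subsetneq\R^n$ be an open set, and put $\delta(x)=\dist(x,\R^n\setminus G)$.
The local spherical mean of a function $f$ on $G$ is
\[
A_Gf(x)=\int_{\Sph} f(x+\delta(x)\omega)\,d\sigma(\omega)\,,\qquad x\in G\,,
\]
where $\sigma$ is the surface measure normalized to have total mass one.
Thus $f$ is averaged over the boundary of the largest ball in $G$ that is centered at $x$.
Averages over the ball itself are well understood: Kinnunen and Lindqvist \cite{KL} showed that even the
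associated maximal operator is bounded on $W^{1,p}(G)$ for all $p>1$. For spheres, the results of
Haj{\l}asz and Onninen \cite{HO} give the boundedness on $W^{1,p}(G)$ when $p>n/(n-1)$.
Their argument rests on the spherical maximal theorem of Stein \cite{Stein76} and Bourgain \cite{B},
which is false for smaller $p$.

We are concerned with the remaining range $1<p\le n/(n-1)$, which in the plane includes $p=2$.
Haj{\l}asz and Liu \cite{HL} conjectured that, for a bounded domain $G$, the operator $A_G$ is bounded on
$W^{1,p}(G)$ in this range as well. The closest earlier work that we know of is due to Ramos, Saari and Weigt
\cite{RSW}. In their study of the local fractional maximal operator they prove $L^p$ estimates for a weighted
variant of $A_G$. These hold for $p>1+1/n$ in general, and for all $p>1$ under geometric assumptions on $G$.

Our main result proves the conjecture, with no assumption on $\partial G$. It also gives the exact range of $p$
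for every order of smoothness $0<s\le1$. The seminorms $\lvert\,\cdot\,\rvert_{W^{s,p}(G)}$ are recalled in
Section \ref{s.notation}.

\begin{theorem}\label{t.main}
Let $n\ge2$, $0<s\le 1$ and $1\le p<\infty$. If
\[
p>\frac{n}{n-1+s}\,,
\]
then there is $C=C(n,s,p)>0$ such that
\begin{equation}\label{e.main}
\lvert A_Gf\rvert_{W^{s,p}(G)}+\bigg\lVert\frac{A_Gf-f}{\delta^s}\bigg\rVert_{L^p(G)}
\le C\,\lvert f\rvert_{W^{s,p}(G)}
\end{equation}
for all open sets $\emptyset\ne G\subsetneq\R^n$ and all $f\in W^{s,p}(G)$. Consequently, $A_G$ is bounded on
$W^{s,p}(G)$ whenever $G$ is bounded. If $p\le n/(n-1+s)$, then $A_G$ is not bounded on $W^{s,p}(G)$ for the
punctured ball $G=B(0,4)\setminus\{0\}$.
\end{theorem}

The Lipschitz continuity of $\delta$ is not enough for this theorem. Let us call $\rho$ a
\emph{radius function} on $G$ if $\rho$ is $1$-Lipschitz and $0<\rho\le\delta$ in $G$. We define $A_\rho$
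in the same way as $A_G$, with $\rho$ in place of $\delta$.

\begin{theorem}\label{t.lip}
Let $n\ge2$, $0<s\le 1$ and $1\le p<\infty$. If
\[
p>\frac{n}{n-1+s/2}\,,
\]
then \eqref{e.main} holds, with $A_\rho$ and $\rho$ in place of $A_G$ and $\delta$, for every radius function
$\rho$ on $G$ and with $C=C(n,s,p)$. If $p<n/(n-1+s/2)$, then there is no such constant.
\end{theorem}

We do not decide the borderline case of Theorem \ref{t.lip}.

Both theorems follow from a smoothing estimate at a single scale, Proposition \ref{p.local}. On a ball
where $\rho\simeq 1$, it controls the $W^{s,p}$-norm of $A_\rho f$ by the $W^{t,p}$-norm of $f$ for some $t<s$.
This gain is needed because the spheres reach the boundary, so that a point of $G$ can lie on spheres of
arbitrarily many scales. The gain comes from the Darboux equation. Indeed, $A_\rho f$ is the restriction of a
solution of a damped wave equation to the graph of $\rho$. Since $\lvert\nabla\rho\rvert\le1$, the energy flux
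through this graph dominates $\lvert\nabla A_\rho f\rvert^2$. Hence, in $L^2$, the gradient of $A_\rho f$
gains $(n-1)/2$ derivatives, just as for a constant radius.

We interpolate this fact with $L^1$ estimates, following the usual Littlewood--Paley approach to spherical
means, cf.\ \cite{RdF}. When $\rho=\delta$, the $L^1$ estimate for the gradient has no loss. Here we use an
observation from \cite{RSW}: the sets $\{x:\lvert x-y\rvert\le\delta(x)\}$ are convex. The spherical maximal
theorem is not used, not even in the plane.

A second application of the energy estimate gives the best constant for $s=1$ and $p=2$.
Theorem \ref{t.energy} states that
\[
\int_G\lvert\nabla A_\rho f\rvert^2\,dx\le\int_G\lvert\nabla f\rvert^2\,dx
\]
for every radius function, and that equality holds precisely for harmonic $f$.

Section \ref{s.notation} contains the notation and three auxiliary lemmas. The inequalities in
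Theorems \ref{t.main} and \ref{t.lip} are proved in Section \ref{s.proof}, and the counterexamples are given in
Section \ref{s.sharp}. The Dirichlet energy is treated in Section \ref{s.energy}.

\section{Notation and preliminaries}\label{s.notation}

\subsection*{Notation}
Throughout, $n\ge2$. We denote open balls by $B(x,r)$ and Lebesgue measure by $\lvert E\rvert$.
The notation $a\lesssim b$ means that $a\le Cb$, where $C$ depends only on $n$ and on the exponents involved,
and $a\simeq b$ means that $a\lesssim b\lesssim a$. For an open set $D$ and $1\le p<\infty$ we put
$\lvert f\rvert_{W^{1,p}(D)}=\lVert\nabla f\rVert_{L^p(D)}$ and
\[
\lvert f\rvert_{W^{s,p}(D)}^p=\int_D\int_D\frac{\lvert f(x)-f(y)\rvert^p}{\lvert x-y\rvert^{n+sp}}\,dy\,dx\,,
\qquad 0<s<1\,.
\]
In both cases $\lVert f\rVert_{W^{s,p}(D)}=\lVert f\rVert_{L^p(D)}+\lvert f\rvert_{W^{s,p}(D)}$.
We abbreviate $\lVert f\rVert_p=\lVert f\rVert_{L^p(\R^n)}$.

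Let $P_0,P_1,\dots$ be the standard inhomogeneous Littlewood--Paley projections. Their kernels are real Schwartz
functions, and their multipliers add up to one. For $j\ge1$ the multiplier of $P_j$ is supported in
$\{2^{j-1}\le\lvert\xi\rvert\le2^{j+1}\}$. With $P_{-1}=0$ we have $P_j=P_j(P_{j-1}+P_j+P_{j+1})$. We use the
familiar inequalities
\begin{equation}\label{e.LP}
\lVert\nabla^kP_jf\rVert_p\lesssim2^{jk}\lVert f\rVert_p\,,\qquad
\lVert P_jf\rVert_p\lesssim 2^{-jt}\lVert f\rVert_{W^{t,p}(\R^n)}\,,
\end{equation}
where $k=0,1,2$ and $0<t<1$; the first one holds also for $p=\infty$. We also need the embedding
\begin{equation}\label{e.embedding}
W^{1,q}(\R^n)\subset W^{t,p}(\R^n)\qquad\text{if }1<q<p\text{ and }\frac nq-\frac np<1-t\,.
\end{equation}
For these facts we refer to \cite{T}.

\subsection*{Spherical means}
A radius function on $G$ is extended by zero to $\R^n$. The extension is still $1$-Lipschitz, since $\rho\le\delta$.
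Functions on $G$ are taken to be Borel and are likewise extended by zero.
For any $1$-Lipschitz function $\rho:\R^n\to[0,\infty)$ we write
\[
A_\rho f(x)=\int_{\Sph}f(x+\rho(x)\omega)\,d\sigma(\omega)\,,\qquad
J(x,\omega)=1+\omega\cdot\nabla\rho(x)\ge0\,.
\]
The absolute convergence of this integral for almost every $x\in G$ is a part of the claim in
Theorems \ref{t.main} and \ref{t.lip}. The next lemma shows that $A_\rho f$ does not depend on the
representative of $f$.

\begin{lemma}\label{l.null}
If $\omega\in\Sph$ and $g\ge0$ is a Borel function, then
\begin{equation}\label{e.change}
\int_{\R^n}g(x+\rho(x)\omega)\,J(x,\omega)\,dx\le\int_{\R^n}g\,dx\,.
\end{equation}
If $N$ is a Borel set and $\lvert N\rvert=0$, then $A_\rho\chi_N=0$ almost everywhere.
\end{lemma}

\begin{proof}
For $z\perp\omega$, the function $\tau\mapsto\tau+\rho(z+\tau\omega)$ is Lipschitz and nondecreasing.
Its derivative equals $J(z+\tau\omega,\omega)$ for almost every $(z,\tau)$. A change of variables on each line gives
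\eqref{e.change}. Now take $g=\chi_N$ and integrate in $\omega$. The second claim follows, because
$J(x,\cdot)$ has at most one zero on $\Sph$.
\end{proof}

For a Schwartz function $g$, let
\begin{equation}\label{e.u}
u(x,r)=\int_{\Sph}g(x+r\omega)\,d\sigma(\omega)\,.
\end{equation}
The symbols $\nabla$, $\Delta$ and $\dive$ refer to the variable $x$. The function $u$ satisfies the Darboux equation
\[
u_{rr}+\frac{n-1}{r}\,u_r=\Delta u\,,\qquad u(\cdot,0)=g\,,\quad u_r(\cdot,0)=0\,,
\]
see \cite[Section 2.4]{E}. The following lemma is the classical energy argument for this equation.

\begin{lemma}\label{l.energy}
Let $g$ be a real Schwartz function, and let $\rho$ be a bounded $1$-Lipschitz function on $\R^n$ with
$\rho\ge r_0\ge0$. Then
\[
\int_{\R^n}\lvert\nabla A_\rho g\rvert^2\,dx+2(n-1)\int_{\R^n}\int_{r_0}^{\rho(x)}u_r^2\,\frac{dr}{r}\,dx
\le\int_{\R^n}\big(\lvert\nabla u\rvert^2+u_r^2\big)(x,r_0)\,dx\,.
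\]
\end{lemma}

\begin{proof}
Put $e=\lvert\nabla u\rvert^2+u_r^2$ and $X(x)=\int_{r_0}^{\rho(x)}u_r\nabla u\,dr$. By the Darboux equation,
\[
e_r=2\dive(u_r\nabla u)-\frac{2(n-1)}{r}\,u_r^2\,.
\]
We integrate this over $r_0<r<\rho(x)$ and find that, for almost every $x$,
\[
\big(e+2u_r\nabla u\cdot\nabla\rho\big)(x,\rho(x))+2(n-1)\int_{r_0}^{\rho(x)}u_r^2\,\frac{dr}r
=e(x,r_0)+2\dive X(x)\,.
\]
The first term on the left is at least
$\lvert\nabla u+u_r\nabla\rho\rvert^2=\lvert\nabla A_\rho g(x)\rvert^2$, since $\lvert\nabla\rho\rvert\le1$.
The field $X$ is Lipschitz, and it decays rapidly together with its first derivatives. Hence $\dive X$ has integral zero.
\end{proof}

\subsection*{The unit scale}
Let $\rho:\R^n\to[0,\infty)$ be $1$-Lipschitz with $\rho(0)=1$, and write
\begin{equation}\label{e.BU}
B=B(0,1/4)\,,\qquad U=\bigcup_{x\in B}B(x,\rho(x))\,.
\end{equation}
Then $3/4\le\rho\le5/4$ in $B$, and $B(0,1/2)\subset U\subset B(0,3/2)$.

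\begin{lemma}\label{l.extension}
We have $\lvert\partial U\rvert=0$. If $0<t\le1$, $1<q<\infty$ and $f\in W^{t,q}(U)$, then there are a number $c$
and a function $F\in W^{t,q}(\R^n)$ such that $F=f-c$ in $U$ and
\[
\lVert F\rVert_{W^{t,q}(\R^n)}\le C(n,t,q)\,\lvert f\rvert_{W^{t,q}(U)}\,.
\]
\end{lemma}

\begin{proof}
In polar coordinates $U=\{r\omega:0\le r<R(\omega)\}$, where
\[
R(\omega)=\sup_{x\in B}\Big(x\cdot\omega+\sqrt{\rho(x)^2-\lvert x\rvert^2+(x\cdot\omega)^2}\,\Big)\,.
\]
The function $R$ is $\frac12$-Lipschitz, with values in $[1/2,3/2]$. Therefore $r\omega\mapsto rR(\omega)\omega$ is a
bi-Lipschitz map of $\R^n$, with an absolute constant, that takes the unit ball onto $U$. Composition with this map
preserves the norms and seminorms in question up to constants. It remains to apply the Poincar\'e inequality and the
extension theorem in the unit ball; see \cite[Chapter 5]{E} for $t=1$ and \cite[Theorem 5.4]{DPV} for $t<1$.
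\end{proof}

\section{The proof of the inequalities}\label{s.proof}

In this section we prove the positive parts of Theorems \ref{t.main} and \ref{t.lip}. To treat them together,
we distinguish two cases by a parameter $\kappa$:
\begin{itemize}
\item $\kappa=1$, and $\rho$ is the distance to a nonempty closed set;
\item $\kappa=1/2$, and $\rho$ is any nonnegative $1$-Lipschitz function on $\R^n$.
\end{itemize}
The assumption on the exponents is then
\begin{equation}\label{e.range}
0<s\le1\,,\qquad 0<\frac1p<\frac{n-1+\kappa s}{n}\,.
\end{equation}
In particular $p>1$. The essential step is the following smoothing estimate.

\begin{proposition}\label{p.local}
Assume \eqref{e.range}. There are $0<t<s$ and $C>0$, depending only on $n$, $s$, $p$ and $\kappa$, with the following property.
If $\rho$ is as above, $\rho(0)=1$ and $F\in W^{t,p}(\R^n)$, then $A_\rho\lvert F\rvert<\infty$ almost everywhere in
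$B=B(0,1/4)$, and
\begin{equation}\label{e.local}
\lVert A_\rho F\rVert_{W^{s,p}(B)}\le C\,\lVert F\rVert_{W^{t,p}(\R^n)}\,.
\end{equation}
\end{proposition}

Let us first see how the theorems follow from it.

\begin{proof}[Proof of the inequalities in Theorems \ref{t.main} and \ref{t.lip}]
Let $\rho$ be a radius function on $G$, with $\rho=\delta$ if $\kappa=1$, and let $f\in W^{s,p}(G)$.
Choose a maximal family of pairwise disjoint balls of the form $b_i=B(x_i,\rho_i/100)$, where $x_i\in G$ and
$\rho_i=\rho(x_i)$. Put
\[
B_i=B(x_i,\rho_i/4)\,,\qquad U_i=\bigcup_{x\in B_i}B(x,\rho(x))\subset G\cap B(x_i,3\rho_i/2)\,.
\]
Given $x\in G$, maximality provides an index $i$ with $\lvert x-x_i\rvert<(\rho(x)+\rho_i)/100$.
As $\rho$ is $1$-Lipschitz, it follows that $\lvert x-x_i\rvert<\rho_i/49$, and hence
\begin{equation}\label{e.cover}
B(x,\rho(x)/5)\subset B_i\,.
\end{equation}
We shall estimate the sum of the quantities
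\[
I_i=\lvert A_\rho f\rvert_{W^{s,p}(B_i)}^p+\int_{B_i}\frac{\lvert A_\rho f-f\rvert^p}{\rho^{sp}}\,dx\,.
\]

Suppose for a moment that $x_i=0$ and $\rho_i=1$, so that $B_i=B$ and $U_i=U$ as in \eqref{e.BU}. Let $t$ be given by
Proposition \ref{p.local}, and let $F\in W^{t,p}(\R^n)$ coincide with $f-c$ in $U$ for a constant $c$.
The spheres $\partial B(x,\rho(x))$, $x\in B$, lie in $\overline U$, and $\lvert\partial U\rvert=0$.
By Lemma \ref{l.null} and Proposition \ref{p.local}, the mean $A_\rho f$ is defined and equals $c+A_\rho F$ almost everywhere in $B$. Moreover,
\begin{equation}\label{e.Ii}
I_i\lesssim\lVert F\rVert_{W^{t,p}(\R^n)}^p\,.
\end{equation}
Any index $i$ is reduced to this situation by replacing $\rho$ with $\rho(x_i+\rho_i\,\cdot\,)/\rho_i$.
This substitution preserves both classes of functions $\rho$.

\smallskip
\noindent
{\bf Case $s=1$.}
Fix $1<q<p$ so close to $p$ that \eqref{e.embedding} holds. We take $F$ from Lemma \ref{l.extension}, applied in
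$W^{1,q}$. After scaling back, \eqref{e.Ii} reads
\[
I_i\lesssim\rho_i^n\bigg(\rho_i^{-n}\int_{U_i}\lvert\nabla f\rvert^q\,dy\bigg)^{p/q}
\lesssim\int_{b_i}\big(M(\chi_G\lvert\nabla f\rvert^q)\big)^{p/q}\,dx\,.
\]
Here $M$ is the Hardy--Littlewood maximal operator, and we used that $U_i\subset B(x,2\rho_i)$ for $x\in b_i$.
The balls $b_i$ are disjoint and $M$ is bounded on $L^{p/q}(\R^n)$, so
$\sum_iI_i\lesssim\lVert\nabla f\rVert_{L^p(G)}^p$. Since the balls $B_i$ cover $G$, the function $A_\rho f$ is weakly
differentiable in $G$ and the required inequality holds.

\smallskip
\noindent
{\bf Case $s<1$.}
This time we apply Lemma \ref{l.extension} in $W^{t,p}$, and obtain
\[
I_i\lesssim\rho_i^{(t-s)p}\int_{U_i}\int_{U_i}\frac{\lvert f(y)-f(z)\rvert^p}{\lvert y-z\rvert^{n+tp}}\,dz\,dy\,.
\]
If $y,z\in U_i$, then $\rho_i\ge\lvert y-z\rvert/3$. For every $k\in\mathbb Z$, at most $C(n)$ indices satisfy
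$y\in U_i$ and $2^k\le\rho_i<2^{k+1}$, because the corresponding balls $b_i$ are disjoint and lie in $B(y,2^{k+2})$.
As $t<s$, a geometric series gives
\[
\sum_{i\,:\,y,z\in U_i}\rho_i^{(t-s)p}\lesssim\lvert y-z\rvert^{(t-s)p}\,.
\]
Thus $\sum_iI_i\lesssim\lvert f\rvert_{W^{s,p}(G)}^p$. In particular, $v=A_\rho f-f$ satisfies
\begin{equation}\label{e.hardy}
\int_G\frac{\lvert v\rvert^p}{\rho^{sp}}\,dx\lesssim\lvert f\rvert^p_{W^{s,p}(G)}\,.
\end{equation}

Now consider the double integral that defines $\lvert A_\rho f\rvert_{W^{s,p}(G)}^p$. By \eqref{e.cover}, the pairs with
$\lvert x-y\rvert<\max\{\rho(x),\rho(y)\}/5$ contribute at most $\sum_iI_i$. For the other pairs we use
\[
\lvert A_\rho f(x)-A_\rho f(y)\rvert\le\lvert f(x)-f(y)\rvert+\lvert v(x)\rvert+\lvert v(y)\rvert\,.
\]
By symmetry, their contribution is at most a constant times
\[
\lvert f\rvert^p_{W^{s,p}(G)}
+\int_G\lvert v(x)\rvert^p\int_{\lvert x-y\rvert\ge\rho(x)/5}\frac{dy}{\lvert x-y\rvert^{n+sp}}\,dx\,.
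\]
The inner integral is a constant multiple of $\rho(x)^{-sp}$, so \eqref{e.hardy} completes the proof.
Finally, if $G$ is bounded, then so is $\rho$, and the estimate for $\rho^{-s}(A_\rho f-f)$ also controls
$\lVert A_\rho f\rVert_{L^p(G)}$.
\end{proof}

We turn to Proposition \ref{p.local}. Its proof uses six estimates for the linear operators $T_j=A_\rho P_j$.
The three in the left column below are the standard ones for the spherical maximal function.

\begin{lemma}\label{l.six}
Let $\rho$ be as in Proposition \ref{p.local}. Then, for all $j\ge0$,
\begin{align*}
\lVert T_jf\rVert_{L^1(B)}&\lesssim2^j\lVert f\rVert_1\,,&
\lVert\nabla T_jf\rVert_{L^1(B)}&\lesssim2^{j(2-\kappa)}\lVert f\rVert_1\,,\\
\lVert T_jf\rVert_{L^2(B)}&\lesssim2^{-j(n-2)/2}\lVert f\rVert_2\,,&
\lVert\nabla T_jf\rVert_{L^2(B)}&\lesssim2^{j}2^{-j(n-1)/2}\lVert f\rVert_2\,,\\
\lVert T_jf\rVert_{L^\infty(B)}&\lesssim\lVert f\rVert_\infty\,,&
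\lVert\nabla T_jf\rVert_{L^\infty(B)}&\lesssim2^{j}\lVert f\rVert_\infty\,.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $f$ is real. The function $g=P_jf$ is smooth with bounded derivatives. Hence $T_jf=A_\rho g$ is
Lipschitz and, at almost every $x$,
\begin{equation}\label{e.gradient}
\nabla A_\rho g(x)=\int_{\Sph}\big(\nabla g+(\omega\cdot\nabla g)\,\nabla\rho(x)\big)\,d\sigma(\omega)\,,
\end{equation}
where $\nabla g$ is evaluated at $x+\rho(x)\omega$. The two $L^\infty$ estimates follow from \eqref{e.LP}.
For the other four we may assume, by density, that $f$ is a Schwartz function. Let $u$ be given by \eqref{e.u}.
For $x\in B$ we have
\[
\lvert A_\rho g(x)\rvert\lesssim\int_{1/2}^2\big(\lvert u\rvert+\lvert u_r\rvert\big)\,dr\,,\qquad
\lvert A_\rho g(x)\rvert^2\lesssim\int_{1/2}^2\big(u^2+\lvert u\,u_r\rvert\big)\,dr\,.
\]
The first inequality gives
$\lVert A_\rho g\rVert_{L^1(B)}\lesssim\lVert g\rVert_1+\lVert\nabla g\rVert_1\lesssim2^j\lVert f\rVert_1$.

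\smallskip
\noindent
{\bf The $L^2$ estimates.}
Recall that
$\lvert\widehat\sigma(\xi)\rvert+\lvert\nabla\widehat\sigma(\xi)\rvert\lesssim(1+\lvert\xi\rvert)^{-(n-1)/2}$,
see \cite[Chapter VIII]{Stein93}. By Plancherel's theorem,
\begin{equation}\label{e.decay}
2^j\lVert u(\cdot,r)\rVert_2+\lVert u_r(\cdot,r)\rVert_2+\lVert\nabla u(\cdot,r)\rVert_2
\lesssim2^j2^{-j(n-1)/2}\lVert f\rVert_2
\end{equation}
for $1/2\le r\le2$. The estimate for $\lVert A_\rho g\rVert_{L^2(B)}$ follows from the Cauchy--Schwarz inequality.
For the gradient we apply Lemma \ref{l.energy} with $r_0=1/2$ to the radius $\min\{\max\{\rho,1/2\},2\}$, which agrees
with $\rho$ in $B$. The right-hand side in that lemma is estimated by \eqref{e.decay}.

\smallskip
\noindent
{\bf The gradient in $L^1$ when $\kappa=1$.}
Let $\rho=\dist(\cdot,Z)$. For every $y\in\R^n$, the set
\[
V(y)=\{x:\lvert x-y\rvert\le\rho(x)\}=\bigcap_{z\in Z}\{x:\lvert x-y\rvert\le\lvert x-z\rvert\}
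\]
is convex. Hence the perimeter of $V(y)\cap B$ does not exceed that of $B$. The divergence theorem, applied to
$y\mapsto(y-x)g(y)$ in $B(x,\rho(x))$, shows that
\[
A_\rho g(x)=\int_{\lvert y\rvert\le3/2}\chi_{V(y)}(x)\,a(x,y)\,dy\,,\qquad x\in B\,,
\]
where
\[
a(x,y)=\frac{n\,g(y)+(y-x)\cdot\nabla g(y)}{n\,\lvert B(0,1)\rvert\,\rho(x)^n}\,.
\]
For $\lvert y\rvert\le3/2$, the function $a(\cdot,y)$ and its gradient are bounded in $B$ by
$C(n)(\lvert g(y)\rvert+\lvert\nabla g(y)\rvert)$. Let $\phi\in C_c^1(B;\R^n)$ with $\lvert\phi\rvert\le1$.
An integration by parts in $V(y)\cap B$ gives
\[
\bigg\lvert\int_{V(y)\cap B}a(x,y)\dive\phi(x)\,dx\bigg\rvert\lesssim\lvert g(y)\rvert+\lvert\nabla g(y)\rvert\,.
\]
We integrate in $y$ and take the supremum over $\phi$ to conclude that
\[
\lVert\nabla A_\rho g\rVert_{L^1(B)}\lesssim\lVert g\rVert_1+\lVert\nabla g\rVert_1\lesssim2^j\lVert f\rVert_1\,.
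\]

\smallskip
\noindent
{\bf The gradient in $L^1$ when $\kappa=1/2$.}
Since $\sigma$ is invariant under rotations,
\[
\int_{\Sph}(\omega_k\partial_lg-\omega_l\partial_kg)(x+\rho(x)\omega)\,d\sigma(\omega)=0
\]
for all $k$ and $l$. Multiply this by $\partial_k\rho(x)$, sum over $k$, and add the result to \eqref{e.gradient}.
We obtain
\[
\nabla A_\rho g(x)=\int_{\Sph}\big(J\,\nabla g+(\omega\cdot\nabla g)\,\nabla\rho-(\nabla\rho\cdot\nabla g)\,\omega\big)\,d\sigma(\omega)\,.
\]
The linear map $\xi\mapsto(\omega\cdot\xi)\nabla\rho-(\nabla\rho\cdot\xi)\omega$ has norm
\[
\big(\lvert\nabla\rho\rvert^2-(\omega\cdot\nabla\rho)^2\big)^{1/2}\le\big(J(2-J)\big)^{1/2}\le(2J)^{1/2}\,,
\]
and also $J\le(2J)^{1/2}$. Therefore
\[
\lvert\nabla A_\rho g(x)\rvert\le3\int_{\Sph}J(x,\omega)^{1/2}\,\lvert\nabla g(x+\rho(x)\omega)\rvert\,d\sigma(\omega)\,.
\]
Fix $\omega$. On each line parallel to $\omega$, the supremum of $\lvert\nabla g\rvert$ is at most the integral of
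$\lvert\nabla^2g\rvert$ over that line. Thus
\[
\int_B\lvert\nabla g(x+\rho(x)\omega)\rvert\,dx\le\lVert\nabla^2g\rVert_1\,.
\]
By this inequality, \eqref{e.change} and the Cauchy--Schwarz inequality in $x$,
\[
\lVert\nabla A_\rho g\rVert_{L^1(B)}\le3\,\lVert\nabla g\rVert_1^{1/2}\lVert\nabla^2g\rVert_1^{1/2}
\lesssim2^{3j/2}\lVert f\rVert_1\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.local}]
For $h\in\R^n\setminus\{0\}$ write $B_h=B\cap(B-h)$ and $D_hv=v(\cdot+h)-v$. Let $\mathcal K$ be the set of all triples
$(\theta,1/q,\gamma)\in[0,1]^2\times\R$ for which
\begin{equation}\label{e.K}
\lVert D_hT_jf\rVert_{L^q(B_h)}\le C\,(2^j\lvert h\rvert)^\theta\,2^{-j\gamma}\,\lVert f\rVert_q\,,
\end{equation}
with a constant that is independent of $f$, $j$, $h$ and $\rho$. The set $\mathcal K$ is convex by the Riesz--Thorin
theorem, and a triple stays in $\mathcal K$ if $\gamma$ is decreased. Since $B$ is convex, Lemma \ref{l.six} shows that
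$\mathcal K$ contains the points
\begin{align*}
&(0,1,-1)\,,&&\Big(0,\frac12,\frac{n-2}2\Big)\,,&&(0,0,0)\,,\\
&(1,1,\kappa-1)\,,&&\Big(1,\frac12,\frac{n-1}2\Big)\,,&&(1,0,0)\,.
\end{align*}
The segments that join the first two points of each row contain $(0,\frac{n-1}n,0)$ and $(1,\frac{n-1+\kappa}n,0)$,
respectively. Hence $Q\times\{0\}\subset\mathcal K$, where
\[
Q=\Big\{\Big(\theta,\frac1q\Big)\,:\,0\le\theta\le1\,,\ \ 0\le\frac1q\le\frac{n-1+\kappa\theta}{n}\Big\}\,.
\]
By \eqref{e.range}, the point $(1+\eta)(s,1/p)-\eta\,(1,1/2)$ belongs to $Q$ for small $\eta>0$. Thus $(s,1/p)$ is a convex
combination of a point of $Q$ and of $(1,1/2)$, the latter with positive weight. It follows that
$(s,1/p,\gamma)\in\mathcal K$ for some $\gamma>0$.

We claim that there is $0\le\alpha<s$ such that
\begin{equation}\label{e.piece}
\lVert T_jf\rVert_{W^{s,p}(B)}\lesssim2^{j\alpha}\lVert f\rVert_p\,.
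\end{equation}
Interpolation in the left column of Lemma \ref{l.six} bounds the $L^p(B)$-norm with the exponent
$\max\{0,n/p-n+1\}$, which is less than $s$ by \eqref{e.range}. If $s=1$, we let $h\to0$ in \eqref{e.K} and get the
exponent $1-\gamma$ for the gradient. If $s<1$, we move slightly from $(s,1/p,\gamma)$ towards the point
$(1,1/p,-1)\in\mathcal K$. This gives a triple $(\theta,1/p,\gamma')\in\mathcal K$ with $\theta>s$ and $\theta-\gamma'<s$. Then
\[
\lvert T_jf\rvert_{W^{s,p}(B)}^p
=\int_{\lvert h\rvert<1/2}\frac{\lVert D_hT_jf\rVert_{L^p(B_h)}^p}{\lvert h\rvert^{n+sp}}\,dh
\lesssim2^{j(\theta-\gamma')p}\,\lVert f\rVert_p^p\,,
\]
and \eqref{e.piece} is proved.

Fix $t$ with $\alpha<t<s$. If $F$ is a Schwartz function, then
\[
A_\rho F=\sum_{j\ge0}T_j(P_{j-1}+P_j+P_{j+1})F
\]
with uniform convergence. By \eqref{e.piece} and \eqref{e.LP}, the $j$th term has $W^{s,p}(B)$-norm at most
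$C2^{j(\alpha-t)}\lVert F\rVert_{W^{t,p}(\R^n)}$. This proves \eqref{e.local} for Schwartz functions.

Finally, let $F\in W^{t,p}(\R^n)$. Choose nonnegative functions $H_k\in C_c^\infty(\R^n)$ that converge to $\lvert F\rvert$ in
$W^{t,p}(\R^n)$ and almost everywhere. By Lemma \ref{l.null} and Fatou's lemma,
$A_\rho\lvert F\rvert\le\liminf_kA_\rho H_k$ almost everywhere. Hence
\[
\big\lVert A_\rho\lvert F\rvert\big\rVert_{L^p(B)}\lesssim\big\lVert\lvert F\rvert\big\rVert_{W^{t,p}(\R^n)}
\le\lVert F\rVert_{W^{t,p}(\R^n)}\,.
\]
Now let $F_k\in C_c^\infty(\R^n)$ converge to $F$ in $W^{t,p}(\R^n)$. The last inequality, applied to $F-F_k$, shows that
$A_\rho F_k\to A_\rho F$ in $L^p(B)$. The sequence $(A_\rho F_k)$ is also a Cauchy sequence in $W^{s,p}(B)$, and so
\eqref{e.local} holds for $F$.
\end{proof}

\section{Sharpness of the exponents}\label{s.sharp}

Here we prove the negative statements in Theorems \ref{t.main} and \ref{t.lip}. Both examples use the set
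$G=B(0,4)\setminus\{0\}$ and the same test functions. Fix $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$ and
$\varphi=1$ in $B(0,1/2)$. For small $\eps>0$ put $f_\eps(x)=\varphi(x/\eps)$. By scaling,
\begin{equation}\label{e.test}
\lVert f_\eps\rVert_{W^{s,p}(G)}^p\lesssim\eps^{n-sp}\,.
\end{equation}

Our lower bounds rely on the following observation. Let $D$ be a ball, or an annulus with a fixed ratio of radii, of
diameter $\ell$. Suppose that $E_1,E_2\subset D$ have measure $\gtrsim\ell^n$, and that a Lipschitz function $v$ satisfies
$v(x)-v(y)\ge a>0$ for all $x\in E_1$ and $y\in E_2$. Then
\begin{equation}\label{e.lower}
\lvert v\rvert_{W^{s,p}(D)}^p\gtrsim a^p\,\ell^{\,n-sp}\,.
\end{equation}
This follows from the definition if $s<1$, and from the Poincar\'e inequality if $s=1$.

\begin{proof}[Proof of the last claim in Theorem \ref{t.main}]
Let $p\le n/(n-1+s)$. If $\eps\le\lvert x\rvert\le2$, then $\delta(x)=\lvert x\rvert$, so the sphere
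$\partial B(x,\delta(x))$ passes through the origin. Therefore
\[
A_Gf_\eps(x)\simeq(\eps/\lvert x\rvert)^{n-1}\,.
\]
Let $L=L(n)$ be large, and consider an annulus $D=\{r<\lvert x\rvert<Lr\}$ with $\eps\le r\le2/L$.
We apply \eqref{e.lower} with $E_1=\{r<\lvert x\rvert<2r\}$, $E_2=\{Lr/2<\lvert x\rvert<Lr\}$ and $a\simeq(\eps/r)^{n-1}$.
This gives
\[
\lvert A_Gf_\eps\rvert_{W^{s,p}(D)}^p\gtrsim\eps^{n-sp}\,(r/\eps)^{n-(n-1+s)p}\ge\eps^{n-sp}\,.
\]
There are $\gtrsim\log(1/\eps)$ pairwise disjoint annuli of this kind. Hence
$\lvert A_Gf_\eps\rvert_{W^{s,p}(G)}^p\gtrsim\eps^{n-sp}\log(1/\eps)$. In view of \eqref{e.test}, the operator $A_G$ is unbounded.
\end{proof}

\begin{proof}[Proof of the last claim in Theorem \ref{t.lip}]
Let $\{e_k\}$ be a maximal $6\sqrt\eps$-separated subset of $\Sph$; it has $\simeq\eps^{-(n-1)/2}$ points. Define
\[
\rho(x)=\min\Big\{\max_k\,x\cdot e_k\,,\ 4-\lvert x\rvert\Big\}\,,\qquad x\in G\,.
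\]
This is a radius function for small $\eps$, because $(1-18\eps)\lvert x\rvert\le\max_kx\cdot e_k\le\lvert x\rvert$.
Let $1<\lvert x\rvert<2$ and $x'=x/\lvert x\rvert$. The distance from the origin to $\partial B(x,\rho(x))$ is
\[
\lvert x\rvert-\rho(x)=\tfrac12\lvert x\rvert\,\min_k\lvert x'-e_k\rvert^2\,.
\]
If $\lvert x'-e_k\rvert<\sqrt\eps/2$ for some $k$, then this distance is less than $\eps/4$, and
$A_\rho f_\eps(x)\gtrsim\eps^{n-1}$. If $2\sqrt\eps<\lvert x'-e_k\rvert<3\sqrt\eps$ for some $k$, then it exceeds $2\eps$, and
$A_\rho f_\eps(x)=0$.

Consequently, \eqref{e.lower} applies with $a\simeq\eps^{n-1}$ in every ball $B(\lambda e_k,6\sqrt\eps)$ with
$5/4\le\lambda\le7/4$. Letting $\lambda$ run through the multiples of $\sqrt\eps$ in this interval, we obtain
$\simeq\eps^{-n/2}$ balls with bounded overlap. Thus
\[
\lvert A_\rho f_\eps\rvert_{W^{s,p}(G)}^p\gtrsim\eps^{(n-1)p-sp/2}=\eps^{n-sp}\,\eps^{(n-1+s/2)p-n}\,.
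\]
If $p<n/(n-1+s/2)$, then the last factor tends to infinity as $\eps\to0$. The claim follows from \eqref{e.test}.
\end{proof}

\section{Application to the Dirichlet energy}\label{s.energy}

So far we have used Lemma \ref{l.energy} with $r_0=1/2$. The choice $r_0=0$ gives the best constant in the gradient
inequality for $p=2$, together with all cases of equality.

\begin{theorem}\label{t.energy}
Let $\rho$ be a radius function on an open set $\emptyset\ne G\subsetneq\R^n$, $n\ge2$. Then every $f\in W^{1,2}(G)$ satisfies
\begin{equation}\label{e.contraction}
\int_G\lvert\nabla A_\rho f\rvert^2\,dx\le\int_G\lvert\nabla f\rvert^2\,dx\,,
\end{equation}
and equality holds if and only if $f$ is harmonic in $G$.
\end{theorem}

In particular, if $G$ is bounded, then nonconstant affine functions show that the constant one is optimal.

\begin{proof}
We may assume that $f$ is real. For $x\in G$ and $0<r<\rho(x)$ write
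\[
w(x,r)=\int_{\Sph}\omega\cdot\nabla f(x+r\omega)\,d\sigma(\omega)\,.
\]
We prove the stronger inequality
\begin{equation}\label{e.strong}
\int_G\lvert\nabla A_\rho f\rvert^2\,dx+2(n-1)\int_G\int_0^{\rho(x)}w^2\,\frac{dr}r\,dx\le\int_G\lvert\nabla f\rvert^2\,dx\,.
\end{equation}

Suppose first that $f\in C^\infty(G)\cap W^{1,2}(G)$. For $k\ge1$ put
\[
\rho^k(x)=\big(\min\{\rho(x),k-\lvert x\rvert\}-1/k\big)_+\,,\qquad G_k=\{\rho^k>0\}\,.
\]
The functions $\rho^k$ are bounded and $1$-Lipschitz, and they increase to $\rho$. The closed balls with center
$x\in G_k$ and radius $\rho^k(x)$ all lie in one compact subset of $G$. Choose $g\in C_c^\infty(\R^n)$ that agrees with $f$
near this compact set, and apply Lemma \ref{l.energy} to $g$ and $\rho^k$ with $r_0=0$. Outside $G_k$ we have
$A_{\rho^k}g=g$, so the gradients of these two functions agree almost everywhere there. After cancellation,
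\begin{equation}\label{e.k}
\int_{G_k}\lvert\nabla A_{\rho^k}f\rvert^2\,dx+2(n-1)\int_{G_k}\int_0^{\rho^k(x)}w^2\,\frac{dr}r\,dx
\le\int_{G}\lvert\nabla f\rvert^2\,dx\,.
\end{equation}

On a given compact subset of $G$ we have $\rho^k=\rho-1/k$ for large $k$. As we saw in Section \ref{s.proof}, for almost
every $x\in G$ the point $x+\rho(x)\omega$ belongs to $G$ for $\sigma$-almost every $\omega$. For such $x$, integration
along the radii and the Cauchy--Schwarz inequality give
\begin{equation}\label{e.limit}
\lvert A_\rho f(x)-A_{\rho^k}f(x)\rvert\lesssim k^{-1/2}\,\rho^k(x)^{(1-n)/2}\,\lVert\nabla f\rVert_{L^2(G)}\,.
\end{equation}
Hence $A_{\rho^k}f\to A_\rho f$ in $L^2_{\mathrm{loc}}(G)$. Inequality \eqref{e.strong} now follows from \eqref{e.k}, by the
lower semicontinuity of the Dirichlet integral and by monotone convergence.

A general $f\in W^{1,2}(G)$ is the limit in $W^{1,2}(G)$ of functions $f_m$ that are smooth in $G$, by the Meyers--Serrin
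theorem. Theorem \ref{t.lip} shows that $\nabla A_\rho f_m\to\nabla A_\rho f$ in $L^2(G)$. The corresponding functions $w_m$ satisfy
\[
\lVert w_m(\cdot,r)-w(\cdot,r)\rVert_{L^2(\{\rho>r\})}\le\lVert\nabla f_m-\nabla f\rVert_{L^2(G)}
\]
for all $r>0$, so a subsequence converges to $w$ almost everywhere. Fatou's lemma gives \eqref{e.strong} for $f$.

Suppose that equality holds in \eqref{e.contraction}. Then $w=0$ almost everywhere, by \eqref{e.strong}.
Let $\psi\in C_c^\infty(G)$. For almost every small $r>0$,
\begin{align*}
0=\int_G\psi(x)\,w(x,r)\,dx&=\int_G\nabla f(y)\cdot\int_{\Sph}\omega\,\psi(y-r\omega)\,d\sigma(\omega)\,dy\\
&=-\frac rn\int_G\nabla f\cdot\nabla\psi\,dy+O(r^2)\,.
\end{align*}
Thus $f$ is harmonic. Conversely, if $f$ is harmonic, then $A_{\rho^k}f=f$ in $G_k$ by the mean value property.
By \eqref{e.limit} we get $A_\rho f=f$ almost everywhere, and equality holds.
\end{proof}

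\end{document}
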